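\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Zeros of Sobolev orthogonal polynomials]{Unbounded Zeros of Sobolev Orthogonal Polynomials for Smooth Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative the question whether the zeros of Sobolev orthogonal polynomials must be bounded when the underlying measures have compact support. We construct weights $w_0,w_1\in C^\infty[-1,1]$, positive and real analytic on $[-1,1)$, for which the polynomials orthogonal with respect to $\int f\overline g\,w_0\,dx+\int f'\overline{g'}\,w_1\,dx$ have zeros dense in the complex plane. These weights fall just short of Szeg\H{o}'s condition, which is known to exclude such behaviour. They also show that Rakhmanov's ratio theorem does not extend to Sobolev orthogonality. Finally, for weights that are positive almost everywhere, we determine how many zeros can tend to infinity and how fast.
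\end{abstract}

\maketitle

\section{Introduction}

Consider a pair $\mu=(\mu_0,\mu_1)$ of compactly supported finite positive Borel measures in $\C$, where $\mu_0$ is not carried by a finite set. The associated Sobolev inner product and norm on polynomials are
$$
\langle f,g\rangle_\mu:=\int f\overline g\,d\mu_0+\int f'\overline{g'}\,d\mu_1,
\qquad \|f\|_\mu:=\langle f,f\rangle_\mu^{1/2}.
$$
We write
$$
q_n(z)=\gamma_nz^n+\cdots,\qquad \gamma_n>0,\quad n=0,1,\ldots,
$$
for the orthonormal polynomials, and $\mathbb P_n$ for the polynomials of degree at most $n$. The monic polynomial $Q_n:=q_n/\gamma_n$ solves the extremal problem
\begin{equation}\label{eq:ext}
\|Q_n\|_\mu=\frac1{\gamma_n}=\min_{p\in\mathbb P_{n-1}}\|z^n+p\|_\mu .
\end{equation}

When $\mu_1=0$, Fej\'er's theorem places the zeros of $Q_n$ in the convex hull of the support of $\mu_0$. For $\mu_1\ne0$ this is false, as Althammer \cite{Al} observed in 1962. The following weaker question is a long-standing one in the subject; see \cite{CD,DS,LP} and the surveys \cite{MX,MF01}.

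\medskip
\noindent\textbf{Problem.} \emph{Do the zeros of all the polynomials $Q_n$ lie in a bounded set?}
\medskip

We are not aware of an earlier solution. We show that the answer is negative, even for measures of the following kind.

\begin{definition}
We call $\mu$ a \textbf{smooth pair} if $d\mu_i=w_i\,dx$ on $[-1,1]$, $i=0,1$, where each $w_i$ belongs to $C^\infty[-1,1]$ and is real analytic and strictly positive on $[-1,1)$.
\end{definition}

Our starting point is an idea of Saff and Stylianopoulos \cite{SS}: the effect of an added measure on the $n$-th orthogonal polynomial is controlled by the size of that measure on one polynomial of degree $n$. They call a perturbation \emph{polynomially small} when this size tends to zero, and they deduce that the exterior asymptotics are unchanged. We use the same principle to prescribe the asymptotics. A Sobolev norm offers two ways to add mass that a given polynomial $P$ does not notice: to $\mu_0$ at zeros of $P$, and to $\mu_1$ at critical points of $P$. Enough mass of both kinds forces $Q_n$ to resemble a multiple of $P$ away from the interval.

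In what follows $\Omega:=\overline\C\setminus[-1,1]$, and $\Phi(z):=z+\sqrt{z^2-1}$ maps $\Omega$ onto the exterior of the unit disk $\D$.

\subsection{Some examples}
The following are the closest earlier results known to us.

\begin{itemize}
\item[(i)] If multiplication by $z$ is bounded in the norm $\|\cdot\|_\mu$, then the zeros are bounded. This applies when $\mu_1\le C\mu_0$; see L\'opez Lagomasino and Pijeira \cite{LP}. The multiplication operator is studied further in \cite{CD,Ro}.

\item[(ii)] Let $\mu_0$ be supported on $[-1,1]$ with $\mu_0'>0$ a.e., and let $\mu_1$ consist of finitely many real mass points outside $[-1,1]$. Then the zeros accumulate only on the interval and at the mass points \cite{LMV}.

\item[(iii)] Let $d\mu_i=w_i\,dx$ on $[-1,1]$, and suppose that
\begin{equation}\label{eq:Sz}
\int_{-1}^1\frac{|\log w_i(x)|^\alpha}{\sqrt{1-x^2}}\,dx<\infty,\qquad i=0,1,
\end{equation}
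holds with $\alpha=1$, which is Szeg\H{o}'s condition. Mart\'inez-Finkelshtein \cite{MF00} proved that $2^nQ_n/\Phi^n$ then converges locally uniformly in $\Omega$ to a function without zeros. Hence the zeros accumulate only on $[-1,1]$.

\item[(iv)] If both measures have support $[-1,1]$ and are regular in the sense of \cite{ST}, then the zeros have the arcsine limit distribution; see Gautschi and Kuijlaars \cite{GK}. This covers smooth pairs, but it leaves $o(n)$ zeros of $Q_n$ uncontrolled.
\end{itemize}

Section~2 presents the main theorems and the comparison lemma behind them. Section~3 describes the perturbation that places the zeros of a single $Q_n$, and how infinitely many such perturbations are combined. All proofs are collected in Section~4.

\section{Main results on smooth pairs}

Zeros are always counted with multiplicity. Our first theorem gives one smooth pair for which every real-symmetric configuration of zeros in $\Omega$ occurs as a limit.

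\begin{theorem}\label{thm:main}
There is a smooth pair that satisfies \eqref{eq:Sz} for every $\alpha\in(0,1)$ and has the following property. For each function $f\not\equiv0$ analytic in $\Omega$ with $f(\overline z)=\overline{f(z)}$, there is an infinite set $\mathcal N\subset\mathbb N$ such that:
\begin{itemize}
\item[(i)] if $U\subset\overline\C$ is open, $\overline U\subset\Omega$ and $f\neq0$ on $\partial U$, then for all large $n\in\mathcal N$ each of $Q_n$ and $Q_n'$ has as many zeros in $U$ as $f$;
\item[(ii)] $\gamma_{n-1}/\gamma_n\to0$ as $n\to\infty$, $n\in\mathcal N$.
\end{itemize}
In particular, the zeros of the polynomials $Q_n$ are dense in $\C$, and so are their critical points.
\end{theorem}

By item (iii) of Section~1.1, the range $\alpha<1$ cannot be extended to $\alpha=1$. Assertion (ii) contrasts with Rakhmanov's theorem \cite{Ra}, by which $\gamma_{n-1}/\gamma_n\to1/2$ for the ordinary orthonormal polynomials of any weight that is positive a.e.\ on $[-1,1]$.

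The choice $f=\Phi^{-d}$ sends $d$ zeros to infinity. The next theorem identifies the possible rates.

\begin{theorem}\label{thm:rate}
Let $d_n\ge1$ be integers and let $r_n\ge2$. The following are equivalent:
\begin{itemize}
\item[(a)] $\displaystyle\liminf_{n\to\infty}\frac{d_n\log r_n}{n}=0$;
\item[(b)] for some smooth pair and infinitely many $n$, the polynomial $Q_n$ has at least $d_n$ zeros in $|z|>r_n$;
\item[(c)] the same holds for some pair of measures on $[-1,1]$ with $\mu_1'>0$ a.e.
\end{itemize}
\end{theorem}

Thus a zero can be as large as any prescribed $e^{o(n)}$. The implication (c)$\Rightarrow$(a) is a standard consequence of regularity, in the spirit of \cite{GK}. The new part is (a)$\Rightarrow$(b).

The mechanism is already visible in degree three, where it reflects the familiar fact that Birkhoff interpolation can be singular.

\begin{example}
Let $0<y<1$, and let $\mu_0=\delta_{-1}+\delta_1+\eta\,dx|_{[-1,1]}$ and $\mu_1=\delta_y$, with $\eta>0$. The polynomial
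$$
P(z)=(z^2-1)(z-c),\qquad c=\frac{3y^2-1}{2y},
$$
satisfies $P(\pm1)=P'(y)=0$, and no nonzero element of $\mathbb P_2$ does. By Lemma~\ref{lem:comp} below, $Q_3\to P$ as $\eta\to0$. The zero $c$ is arbitrarily large when $y$ is small.
\end{example}

The example does not solve the Problem, because its measures vary. To keep the measures fixed, the mass added for one degree must not disturb the other degrees. For this we use the following Sobolev version of the comparison in \cite[Lemma~2.3]{SS}. There the trial polynomial is the unperturbed orthonormal polynomial; here it is arbitrary.

\begin{lemma}\label{lem:comp}
Let $\nu=(\nu_0,\nu_1)$ be positive measures with $\nu_i\le\mu_i$, and let $P(z)=\tau z^n+\cdots$. Then $P-\tau Q_n\in\mathbb P_{n-1}$ and
$$
\|P-\tau Q_n\|_\nu^2+\frac{|\tau|^2}{\gamma_n^2}\le\|P\|_\nu^2+\|P\|_{\mu-\nu}^2=\|P\|_\mu^2 ,
$$
where $Q_n$ and $\gamma_n$ refer to $\mu$.
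\end{lemma}

The perturbation $\mu-\nu$ enters only through its value on $P$.

\section{Zeros of Sobolev polynomials for perturbed weights}

We now describe weights that make $Q_n$ imitate a given function. We write $\|F\|$, without a subscript, for the maximum of $|F|$ on $\overline\D$.

A \emph{scale} is a choice of numbers $\ell=\ell_n>0$ and integers $m=m_n\ge1$, for $n$ in an infinite set $\mathcal N_0\subset\mathbb N$, such that
\begin{equation}\label{eq:scale}
\ell\to0,\qquad \log^2n=o(m\ell),\qquad m\log(1/\ell)=o(n\ell).
\end{equation}
One example is
\begin{equation}\label{eq:scale1}
\ell=n^{-1/2}\log^3n,\qquad m=\lceil n^{1/2}\rceil .
\end{equation}
A \emph{profile} for the degree $n$ is a real polynomial $R$ with
$$
\deg R\le n,\qquad \|R\|\le1,\qquad R(0)\ne0 .
$$

Fix a scale. The phrase ``for large $n$'' will refer to $n\in\mathcal N_0$ beyond a threshold that depends only on the scale and, when one is present, on a radius $\varrho$. \emph{The threshold never depends on the profile or on the weights}, unless this is said explicitly.

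Put
$$
a:=\frac{2}{\cosh^2(2\ell)},\qquad b:=a-1,\qquad b^*:=b+n^{-2},\qquad
J(u):=-1+\frac{a(1+u)^2}{4u}.
$$
The function $J$ maps $\D$ conformally onto $\overline\C\setminus[-1,b]$, and
$$
X(t):=J(e^{-t})=b+a\sinh^2(t/2)
$$
maps $[0,4\ell]$ increasingly onto $[b,1]$. For $F$ analytic in $\D$ we define $F^\sharp$ on $\C\setminus[-1,b]$ by
$$
F^\sharp(J(u)):=u^{-n}F(u).
$$

For $0<v<1$ let $\sigma_v(u):=(v-u)/(1-vu)$. Set
$$
t_j:=2\ell+\frac{j\ell}{2m},\quad u_j:=e^{-t_j},\quad x_j:=X(t_j)\quad(1\le j\le2m),
\qquad B:=\prod_{j=1}^{2m}\sigma_{u_j}.
$$
Given a profile $R$, the function $(BR)^\sharp$ is real on $(b,1]$ and vanishes at every $x_j$. By Rolle's theorem we can fix $s_j\in(t_{2j-1},t_{2j})$ such that
\begin{equation}\label{eq:rolle}
\big((BR)^\sharp\big)'(y_j)=0,\qquad y_j:=X(s_j),\qquad 1\le j\le m.
\end{equation}
We put $v_j:=e^{-s_j}$.

Fix $\theta\in C^\infty(\mathbb R)$ with $0\le\theta\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. With $\eps:=\ell^{22m}$, define
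\begin{equation}\label{eq:bumps}
\beta_0(x):=\sum_{j=1}^{2m}\frac{e^{-2nt_j}}{\eps^3}\,\theta\Big(\frac{x-x_j}{\eps}\Big),\qquad
\beta_1(x):=\sum_{j=1}^{m}\frac{e^{-2ns_j}}{\eps^3}\,\theta\Big(\frac{x-y_j}{\eps}\Big).
\end{equation}
Let $g(x):=\exp(-\log^2x)$ for $x>0$ and $g(x):=0$ for $x\le0$. Then $g\in C^\infty(\mathbb R)$ and $0\le g\le1$. The unperturbed pair $\nu$ is given on $[-1,1]$ by
$$
d\nu_i:=\Big(\frac12\beta_i(x)+\frac1n\,g(b^*-x)\Big)dx,\qquad i=0,1 .
$$

\begin{definition}
A pair $d\mu_i=w_i\,dx$ on $[-1,1]$ is \textbf{adapted} to $(n,R)$ if, for $i=0,1$ and $x\in[-1,1]$,
\begin{equation}\label{eq:adapt}
\frac12\beta_i(x)+\frac1n\,g(b^*-x)\le w_i(x)\le2\beta_i(x)+\chi_{[-1,b^*]}(x)+e^{-8n\ell}.
\end{equation}
\end{definition}

Two estimates are needed to apply Lemma~\ref{lem:comp}. The first supplies a trial polynomial on which every adapted pair is of moderate size. It is a polynomial of Faber type. Such polynomials, with Blaschke factors accounting for exterior masses, are classical in Szeg\H{o} theory; see \cite{PY,Wi}.

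\begin{lemma}\label{lem:trial}
For large $n$ and every profile $R$ there is a polynomial $P(z)=\tau z^n+\cdots$, with $\tau=(4/a)^nB(0)R(0)$, such that
\begin{equation}\label{eq:faber}
|P-(BR)^\sharp|\le2n+1\quad\text{on }\C\setminus[-1,b],
\end{equation}
and $\|P\|_\mu\le n^5$ for every pair $\mu$ adapted to $(n,R)$.
\end{lemma}

The second shows that polynomials of lower degree and moderate norm are negligible beside $P$ away from the interval.

\begin{lemma}\label{lem:rigid}
Let $0<\varrho<1$. For large $n$, every profile $R$ and every $p\in\mathbb P_{n-1}$, the function $G_p(u):=u^np(J(u))/B(u)$ is analytic in $|u|<e^{-3\ell}$, vanishes at $0$, and satisfies
$$
|G_p'R-G_pR'|\le e^{-(1-\varrho)m\ell/3}\,\|p\|_\nu\qquad\text{for }|u|\le\varrho .
$$
\end{lemma}

Together they determine $Q_n$.

\begin{proposition}\label{prop:one}
Let $0<\varrho<1$. For large $n$, every profile $R$ and every pair adapted to $(n,R)$, we have
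\begin{equation}\label{eq:Qn}
\tau u^nQ_n(J(u))=B(u)\big(R(u)+H(u)\big),
\end{equation}
where $\tau\ne0$, the function $H$ is analytic in $|u|<e^{-3\ell}$, $H(0)=0$, and
\begin{equation}\label{eq:H}
|H'R-HR'|\le e^{-(1-\varrho)m\ell/4}\qquad\text{for }|u|\le\varrho .
\end{equation}
Moreover,
\begin{equation}\label{eq:gam}
\frac{\gamma_{n-1}}{\gamma_n}\le\frac{e^{-(1-\varrho)m\ell/4}}{R(0)^2}.
\end{equation}
\end{proposition}

Since $(H/R)'=(H'R-HR')/R^2$, the estimate \eqref{eq:H} makes $H/R$ small along paths from $0$ that keep away from the zeros of $R$.

It remains to satisfy \eqref{eq:adapt} for infinitely many degrees at once.

\begin{proposition}\label{prop:glue}
Suppose that for each $k\ge1$ we are given a number $N_k$, and a profile $R_{k,n}$ for every $n\in\mathcal N_0$ with $n\ge N_k$. Then there are $n_1<n_2<\cdots$ in $\mathcal N_0$, with $n_k\ge N_k$, and a smooth pair that is adapted to $(n_k,R_{k,n_k})$ for every $k$. For the scale \eqref{eq:scale1}, this pair satisfies \eqref{eq:Sz} for all $\alpha\in(0,1)$.
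\end{proposition}

\section{Proofs}

We first record some consequences of \eqref{eq:scale}. For large $n$,
\begin{equation}\label{eq:large}
\ell\le10^{-2},\quad 1.9\le a\le2,\quad 3\le 3m\le n\ell,\quad e^{-2n\ell}\le\eps\le\frac{1}{4n^2}.
\end{equation}
Put
$$
M:=\exp(3\log^2n),\qquad\Lambda:=\ell^{-m},\qquad\text{so that }\eps=\Lambda^{-22}.
$$
Every fixed power of $n$ is $o(M)$, and every fixed power of $M$ is $o(\Lambda)$. The letter $C$ denotes absolute constants.

We have $X(t)-b\ge t^2/4$ and $X'(t)=(a/2)\sinh t$. In particular $X'\ge\ell$ on $[2\ell,\infty)$ and $X'\le1$ on $[0,4\ell]$. Hence the points $x_j$ and $y_j$ are at distance at least $\ell^2\ge9n^{-2}$ from both $b$ and $1$. It follows that $b^*<1$ and that $\beta_0,\beta_1$ have compact support in $(b,1)$. Also
\begin{equation}\label{eq:gap}
1-b=2\tanh^2(2\ell)\le8\ell^2 .
\end{equation}

Let $F$ be analytic on $\overline\D$, and write $DF(u):=nF(u)-uF'(u)$. Differentiation of $F^\sharp(X(t))=e^{nt}F(e^{-t})$ gives
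\begin{equation}\label{eq:D}
X'(t)\,(F^\sharp)'(X(t))=e^{nt}\,DF(e^{-t}).
\end{equation}
We shall also use that, for $t\in[2\ell,3\ell]$ and $|x-X(t)|\le2\eps$,
\begin{equation}\label{eq:cauchy}
|(F^\sharp)'(x)|+|(F^\sharp)''(x)|\le Cn^4e^{nt}\|F\| .
\end{equation}
Indeed, the disk $|z-X(t)|\le n^{-2}$ does not meet $[-1,b]$. By the triangle inequality it lies within the ellipse with foci $-1$ and $b$ that passes through $X(t)+n^{-2}$, and $X(t)+n^{-2}\le X(t+1/n)$. These confocal ellipses are the level curves of $|J^{-1}|$, so $|F^\sharp|\le e^{nt+1}\|F\|$ on the disk. Cauchy's estimates now give \eqref{eq:cauchy}.

\subsection{Proof of Lemma~\ref{lem:comp}}
The polynomial $p:=P-\tau Q_n$ has degree less than $n$, so it is orthogonal to $Q_n$. Therefore $\|P\|_\mu^2=\|p\|_\mu^2+|\tau|^2/\gamma_n^2$. Since $\|p\|_\nu\le\|p\|_\mu$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:trial}}
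Write $A:=BR=\sum_{j\ge0}c_ju^j$. Then $\|A\|\le1$, and so $|c_j|\le1$. Since $u^k+u^{-k}$ is a polynomial of degree $k$ in $J(u)$, the formula
$$
P(J(u)):=\sum_{j=0}^{n-1}c_j\big(u^{n-j}+u^{j-n}\big)
$$
defines a polynomial $P$. Multiplying by $u^n$ and letting $u\to0$, we find that its leading coefficient satisfies $\tau(a/4)^n=c_0=B(0)R(0)$.

Both $u^nP(J(u))$ and $P(J(u))-u^{-n}A(u)$ extend analytically to $\overline\D$. On the unit circle they are bounded by $2n$ and $2n+1$, respectively. This proves \eqref{eq:faber} and the bound $|P(J(u))|\le2n|u|^{-n}$. As $b^*\le X(2/n)$ and $1=X(4\ell)$, we obtain
$$
|P|\le2e^2n\ \text{ on }[-1,b^*],\qquad |P|\le2ne^{4n\ell}\ \text{ on }[-1,1].
$$
By Markov's inequality, $|P'|$ obeys these bounds multiplied by $2n^2$. So the last two terms on the right of \eqref{eq:adapt} contribute at most $Cn^6$ to $\|P\|_\mu^2$.

Next recall that $A^\sharp(x_j)=0$ and $(A^\sharp)'(y_j)=0$. We combine \eqref{eq:cauchy} for $F=A$ with \eqref{eq:faber}, using Cauchy's estimate on the same disks for $(P-A^\sharp)'$. Since $\eps e^{2n\ell}\ge1$, this yields
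\begin{align*}
|P(x)|&\le Cn+Cn^4\eps e^{nt_j}\le Cn^4\eps e^{nt_j},&&|x-x_j|\le2\eps,\\
|P'(x)|&\le Cn^3+Cn^4\eps e^{ns_j}\le Cn^4\eps e^{ns_j},&&|x-y_j|\le2\eps .
\end{align*}
Each of the $3m\le n$ summands in \eqref{eq:bumps} therefore contributes at most $Cn^8$. Hence $\|P\|_\mu^2\le Cn^9\le n^{10}$ for large $n$. \qed

\subsection{Proof of Lemma~\ref{lem:rigid}}
We may assume $\|p\|_\nu=1$. The function $F(u):=u^np(J(u))$ is a polynomial of degree less than $2n$ with $F(0)=0$, and $p=F^\sharp$. The zeros of $B$ lie in $[e^{-3\ell},1)$, so $G_p=F/B$ is analytic in $|u|<e^{-3\ell}$ and vanishes at $0$.

\smallskip
\emph{Step 1: bounds for $F$.}
On $[-1,b]$ the density of $\nu_0$ is at least $n^{-1}\exp(-4\log^2n)$. Expansion in Legendre polynomials gives
$$
\max_{[-1,b]}|p|^2\le\frac{n^2}{a}\int_{-1}^b|p|^2dx .
$$
Consequently $\|F\|\le M$.

On $[x_j-\eps,x_j+\eps]$ the density of $\nu_0$ is at least $\frac12\eps^{-3}e^{-2nt_j}$. Hence $|p|\le\eps e^{nt_j}$ at some point of this interval, and \eqref{eq:cauchy} gives
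$$
|p(x_j)|\le(1+Cn^4M)\,\eps e^{nt_j}.
$$
The same argument with $\nu_1$ gives $|p'(y_j)|\le(1+Cn^4M)\eps e^{ns_j}$. In view of \eqref{eq:D},
\begin{equation}\label{eq:small}
|F(u_j)|\le\Lambda\eps\quad(1\le j\le2m),\qquad |DF(v_j)|\le\Lambda\eps\quad(1\le j\le m).
\end{equation}

\smallskip
\emph{Step 2: division by Blaschke products.}
For $t,t'\in[2\ell,3\ell]$ we have $|e^{-t}-e^{-t'}|\ge|t-t'|/2$. So $|u_i-u_k|$ and $|v_i-v_k|$ are at least $|i-k|\ell/(8m)$. The same lower bound holds for $|v_j-u_k|$ when $t_i$ is a node nearest to $s_j$. The numbers $|i-k|\ell/(8m)$ are less than $1$, and
\begin{equation}\label{eq:sep}
\prod_{\substack{1\le k\le2m\\k\ne i}}\frac{|i-k|\ell}{8m}
\ge(2m-1)!\Big(\frac{\ell}{16m}\Big)^{2m-1}
\ge\Big(\frac{\ell}{16e}\Big)^{2m-1}\ge\Lambda^{-4}.
\end{equation}

Let $Z$ be either $\{u_j\}$ or $\{v_j\}$, and let $K$ be analytic on $\overline\D$. By \eqref{eq:sep}, each fundamental Lagrange polynomial of $Z$ is bounded by $4^m\Lambda^4$ on $\overline\D$. Also $2m4^m\le\Lambda$. Subtracting the Lagrange interpolant $L$ of $K$ on $Z$, we can therefore write
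\begin{equation}\label{eq:div}
K=L+K_1\prod_{v\in Z}\sigma_v,\qquad
\|L\|\le\Lambda^5\max_Z|K|,\qquad \|K_1\|\le\|K\|+\|L\|,
\end{equation}
with $K_1$ analytic on $\overline\D$ and $\deg L<2m$.

Applied to $F$ and $Z=\{u_j\}$, this gives
$$
F=L+BG,\qquad\|L\|\le\Lambda^6\eps,\qquad\|G\|\le2M .
$$
Bernstein's inequality yields $\|DL\|\le2n\|L\|$. With \eqref{eq:small} we get
\begin{equation}\label{eq:DBG}
|D(BG)(v_j)|\le\Lambda^7\eps,\qquad1\le j\le m .
\end{equation}

\smallskip
\emph{Step 3: the Wronskian $W:=G'R-GR'$ is small at each $v_j$.}
By \eqref{eq:rolle} and \eqref{eq:D}, we have $D(BR)(v_j)=0$. The identity
$$
R\,D(BG)-G\,D(BR)=-uBW,
$$
together with \eqref{eq:DBG} and $v_j\ge1/2$, shows that
\begin{equation}\label{eq:W1}
|W(v_j)|\le2\Lambda^7\eps\,\frac{|R(v_j)|}{|B(v_j)|}.
\end{equation}
Here $B(v_j)\neq0$, because $s_j$ lies strictly between consecutive nodes.

To bound the quotient, let $t_i$ be a node nearest to $s_j$, and write $B=\sigma\widetilde B$ with $\sigma=\sigma_{u_i}$. Since $0<1-u_kv_j<1$, \eqref{eq:sep} gives $|\widetilde B(v_j)|\ge\Lambda^{-4}$. The equation $D(BR)(v_j)=0$ reads
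$$
v_j\,\sigma'(v_j)\,(\widetilde BR)(v_j)=\sigma(v_j)\,D(\widetilde BR)(v_j).
$$
On the left, $|v_j\sigma'(v_j)|\ge(1-u_i^2)/2\ge\ell$. On the right, $\|\widetilde BR\|\le1$ and $1-v_j\ge\ell$, so Cauchy's estimate gives $|D(\widetilde BR)(v_j)|\le n+1/\ell\le2n$. Thus
$$
\frac{|R(v_j)|}{|B(v_j)|}
=\frac{|(\widetilde BR)(v_j)|}{|\sigma(v_j)|\,|\widetilde B(v_j)|^2}
\le\frac{2n}{\ell}\Lambda^8\le n^2\Lambda^8 .
$$
By \eqref{eq:W1}, $|W(v_j)|\le\Lambda^{16}\eps=\Lambda^{-6}$.

\smallskip
\emph{Step 4: $W$ is small for $|u|\le\varrho$.}
On the unit circle we have $|F'|\le2nM$, $|L'|\le n$ and $|R'|\le n$ by Bernstein's inequality, and
$$
|B'|\le\sum_{j=1}^{2m}\frac{1+u_j}{1-u_j}\le\frac{4m}{\ell}\le4n .
$$
Since $BG'=F'-L'-B'G$ and $|B|=1$ there, it follows that $\|W\|\le CnM$. Now \eqref{eq:div}, applied to $W$ and $Z=\{v_j\}$, gives
$$
|W|\le\Lambda^{-1}+M^2\prod_{j=1}^m|\sigma_{v_j}|\quad\text{on }\overline\D .
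$$
We use the identity
\begin{equation}\label{eq:bl}
1-|\sigma_v(u)|^2=\frac{(1-v^2)(1-|u|^2)}{|1-vu|^2}.
\end{equation}
For $v=v_j$ and $|u|\le\varrho$, its right side is at least $2\ell(1-\varrho)/(1+\varrho)\ge\ell(1-\varrho)$. Therefore
\begin{equation}\label{eq:W2}
|W(u)|\le\Lambda^{-1}+M^2e^{-(1-\varrho)m\ell/2},\qquad|u|\le\varrho .
\end{equation}

\smallskip
\emph{Step 5: return to $G_p=G+L/B$.}
Let $\varrho':=(1+\varrho)/2$. Since $\ell\to0$, \eqref{eq:bl} shows that $|\sigma_{u_j}|\ge1/2$ on $|u|\le\varrho'$ for large $n$. Hence
\begin{equation}\label{eq:Blow}
|B(u)|\ge4^{-m}\ge\Lambda^{-1},\qquad|u|\le\varrho' ,
\end{equation}
and $|L/B|\le\Lambda^{-15}$ on that disk. By Cauchy's estimates, $G_p'R-G_pR'$ differs from $W$ by at most $\Lambda^{-1}$ for $|u|\le\varrho$. The lemma now follows from \eqref{eq:W2}, because $\log M=o(m\ell)$ and $\Lambda\ge e^m$. \qed

\subsection{Proof of Proposition~\ref{prop:one}}
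Let $P$ and $\tau$ be as in Lemma~\ref{lem:trial}, and put $p:=P-\tau Q_n$. Since $\nu_i\le\mu_i$, Lemma~\ref{lem:comp} gives
\begin{equation}\label{eq:use}
\|p\|_\nu\le n^5,\qquad|\tau|/\gamma_n\le n^5 .
\end{equation}
Define $E(u):=u^nP(J(u))/B(u)-R(u)$. By \eqref{eq:faber} and \eqref{eq:Blow},
$$
|E(u)|\le(2n+1)4^m|u|^n,\qquad|u|\le\varrho' .
$$
In particular $E(0)=0$. Since $m=o(n)$, Cauchy's estimates give $|E'R-ER'|\le e^{-cn}$ on $|u|\le\varrho$ for large $n$, with $c=c(\varrho)>0$.

Now \eqref{eq:Qn} holds with $H:=E-G_p$, and $H(0)=0$. By Lemma~\ref{lem:rigid} and \eqref{eq:use},
$$
|H'R-HR'|\le e^{-cn}+n^5e^{-(1-\varrho)m\ell/3},\qquad|u|\le\varrho .
$$
This implies \eqref{eq:H}, since $\log n=o(m\ell)$ and $m\ell=o(n)$.

Next apply Lemma~\ref{lem:rigid} to $q_{n-1}$ at $u=0$. As $\|q_{n-1}\|_\nu\le1$, we find
$$
\frac{\gamma_{n-1}(a/4)^{n-1}}{B(0)}\,|R(0)|\le e^{-(1-\varrho)m\ell/3}.
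$$
The second inequality in \eqref{eq:use} says that
$$
\frac1{\gamma_n}\le\frac{n^5(a/4)^n}{B(0)|R(0)|}.
$$
Combining these two estimates gives \eqref{eq:gam} for large $n$. \qed

\subsection{Proof of Proposition~\ref{prop:glue}}
For each fixed $j\ge0$, \eqref{eq:bumps} and \eqref{eq:scale} give
\begin{equation}\label{eq:flat}
\sup|\beta_i^{(j)}|\le2m\,\eps^{-3-j}e^{-4n\ell}\sup|\theta^{(j)}|\longrightarrow0
\end{equation}
as $n\to\infty$, uniformly in the profile.

We choose the degrees $n_k$ and numbers $h_k>0$ inductively, starting from $h_1:=1/8$. In this proof $\ell_k$, $b_k$, $b_k^*$ and $\beta_{i,k}$ denote the objects of Section~3 for $n=n_k$ and $R=R_{k,n_k}$. Given $h_k$, take $n_k\ge N_k$, greater than the earlier degrees and satisfying \eqref{eq:large}, so large that:
\begin{itemize}
\item $n_k\ge2/h_k$ and $e^{-n_k\ell_k}\le h_k/4$;
\item $|\beta_{i,k}^{(j)}|\le h_k$ for $i=0,1$ and $0\le j\le k$;
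\item $b_k$ lies to the right of $b_j^*$ and of the supports of $\beta_{0,j},\beta_{1,j}$ for all $j<k$.
\end{itemize}
This is possible by \eqref{eq:flat} and \eqref{eq:gap}. Then set $h_{k+1}:=e^{-9n_k\ell_k}$, so that
\begin{equation}\label{eq:h}
h_{k+1}\le\tfrac14h_k\,e^{-8n_k\ell_k}.
\end{equation}

On $[-2,1]$ define
$$
V_i(x):=\sum_{k=1}^\infty\big(h_k\,g(b_k^*-x)+\beta_{i,k}(x)\big),\qquad i=0,1 .
$$
The series and all its differentiated series converge uniformly, so $V_i\in C^\infty[-2,1]$. Moreover $V_i(1)=0$ and $V_i\le2\sum h_k\le1/3$. Since $b_k^*\to1$, we have $V_i>0$ on $[-2,1)$.

We now use Whitney's approximation theorem \cite[\S1.6]{Na}. It states that if $V$ is $C^\infty$ and $\eta>0$ is continuous on an open interval, then some real analytic $w$ satisfies $|w^{(j)}(x)-V^{(j)}(x)|<\eta(x)$ whenever $0\le j\le1/\eta(x)$. Applying it to $V_i$ on $(-2,1)$ with $\eta=V_i/2$, we obtain real analytic functions $w_i$ with
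$$
V_i/2\le w_i\le2V_i .
$$
Every derivative of $w_i-V_i$ tends to $0$ as $x\to1$. Hence $w_i$ extends to a function in $C^\infty[-1,1]$, and $w_0,w_1$ define a smooth pair.

Fix $k$. The lower bound in \eqref{eq:adapt} holds because $h_k/2\ge1/n_k$. The summands of $V_i$ with index less than $k$ vanish for $x>b_k^*$, and so does $g(b_k^*-x)$. Thus, on $[-1,1]$,
$$
w_i\le2\beta_{i,k}+4\Big(\sum_{j\le k}h_j\Big)\chi_{[-1,b_k^*]}+4\sum_{j>k}h_j .
$$
By \eqref{eq:h} this gives the upper bound in \eqref{eq:adapt}.

Finally, take the scale \eqref{eq:scale1} and $0<\alpha<1$. For $b_k^*\le x<b_{k+1}^*$ put $y:=b_{k+1}^*-x$. Then $y\le1-x^2$, and $y\le8\ell_k^2$ by \eqref{eq:gap}. From $\frac12h_{k+1}g(y)\le w_i(x)\le1$ we get
$$
|\log w_i(x)|\le10n_k\ell_k+\log^2y .
$$
So this interval contributes to \eqref{eq:Sz} at most
$$
\int_0^{8\ell_k^2}\big((10n_k\ell_k)^\alpha+|\log y|^{2\alpha}\big)\frac{dy}{\sqrt y}
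=O\big(n_k^{(\alpha-1)/2}\log^6n_k\big).
$$
These bounds are summable, because $n_k\ge2/h_k\ge4^k$. The integral over $[-1,b_1^*]$ is finite, since $w_i(x)\ge\frac12h_1g(b_1^*-x)$ there. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
We use the scale \eqref{eq:scale1}. Let $S_1,S_2,\ldots$ list the polynomials with rational coefficients and nonzero constant term, each of them infinitely often. Then $R_k:=S_k/\|S_k\|$ is a profile for every $n\ge\deg S_k$.

Choose $\varrho_k\in(1-1/k,1)$ so that $R_k$ has no zero on the circle $|u|=\varrho_k$, and choose a radius of this circle on which $R_k$ has no zero. Apply Proposition~\ref{prop:one} with $\varrho=\varrho_k$. Integrating $(H/R_k)'$ from $0$ along the radius and then along the circle, we see from \eqref{eq:H} that $H\to0$ on the circle as $n\to\infty$. The convergence is uniform over all pairs adapted to $(n,R_k)$. By the maximum principle and \eqref{eq:gam}, there is a number $N_k\ge\deg S_k$, depending on $S_k$, such that
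\begin{equation}\label{eq:stage}
\|S_k\|\max_{|u|\le\varrho_k}|H(u)|\le\frac1k,\qquad\frac{\gamma_{n-1}}{\gamma_n}\le\frac1k
\end{equation}
for all $n\ge N_k$ and all pairs adapted to $(n,R_k)$.

Let $\mu$ and $n_k$ be given by Proposition~\ref{prop:glue} with $R_{k,n}=R_k$. This smooth pair satisfies \eqref{eq:Sz} for all $\alpha\in(0,1)$. Write $J_k$, $B_k$, $H_k$ for the functions belonging to $(n_k,R_k)$, and put $\Theta_k:=\|S_k\|(R_k+H_k)$. By \eqref{eq:Qn} and its derivative, there are constants $\lambda_k\ne0$ such that, with $n=n_k$,
\begin{equation}\label{eq:two}
\begin{aligned}
\lambda_kQ_n(J_k(u))&=u^{-n}B_k(u)\Theta_k(u),\\
\lambda_kQ_n'(J_k(u))J_k'(u)&=-nu^{-n-1}B_k(u)\widetilde\Theta_k(u),
\end{aligned}
\end{equation}
where
$$
\widetilde\Theta_k:=\Theta_k-\frac un\Big(\Theta_k'+\Theta_k\frac{B_k'}{B_k}\Big).
$$

Now let $f$ be as in the theorem. The function $f_0(u):=f\big((u+u^{-1})/2\big)$ is analytic in $\D$ and has real Taylor coefficients. So $S_k\to f_0$ locally uniformly in $\D$ along some subsequence of indices $k$. Let $\mathcal N$ consist of the corresponding $n_k$. Assertion (ii) is then contained in \eqref{eq:stage}.

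Along this subsequence $\Theta_k\to f_0$ locally uniformly, again by \eqref{eq:stage}. On compact subsets of $\D$ we have $B_k'/B_k=O(m)=o(n)$, so $\widetilde\Theta_k\to f_0$ as well. Since $a\to2$, we have $J_k^{-1}\to1/\Phi$ locally uniformly in $\Omega$. Hence $\Theta_k\circ J_k^{-1}$ and $\widetilde\Theta_k\circ J_k^{-1}$ converge to $f$ locally uniformly in $\Omega$.

Both functions take the value $S_k(0)\neq0$ at $\infty$. By \eqref{eq:two}, for large $k$ their zeros in $\overline U$ are exactly those of $Q_{n_k}$ and $Q_{n_k}'$, respectively. Hurwitz's theorem now gives (i).

For the density statement, let $\zeta\in\C\setminus[-1,1]$ and apply (i) to
$$
f=\Big(\frac1\Phi-\frac1{\Phi(\zeta)}\Big)\Big(\frac1\Phi-\frac1{\Phi(\overline\zeta)}\Big),
$$
with $U$ a small disk centered at $\zeta$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}
(a)$\Rightarrow$(b). Put
$$
\delta:=\max\{n^{-1}d_n\log r_n,\ n^{-1/2}\},
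$$
and choose $\mathcal N_0$ along which $\delta\to0$. Then $\ell:=\delta^{1/4}$ and $m:=\lceil n\delta^{1/2}\rceil$ form a scale. Since $m\ell\ge n\delta^{3/4}$, we also have
\begin{equation}\label{eq:room}
d_n\log r_n=o(m\ell).
\end{equation}
Write $d:=d_n$ and $\kappa:=1/(16r_n)$. For large $n$ the polynomial $R(u):=(u^d-\kappa^d)/2$ is a profile. Proposition~\ref{prop:glue} provides a smooth pair adapted to $(n,R)$ for infinitely many $n$. For these $n$ we apply Proposition~\ref{prop:one} with $\varrho=1/2$.

On the ray $\arg u=\pi/d$ and on the circle $|u|=2\kappa$ we have $|R|\ge\kappa^d/2$. Each point of the circle is joined to $0$, within the ray and the circle, by a path of length less than $1$. Since $1/\kappa\le r_n^5$, \eqref{eq:H} gives
$$
\max_{|u|=2\kappa}\Big|\frac HR\Big|\le4r_n^{10d}e^{-m\ell/8},
$$
which tends to $0$ by \eqref{eq:room}. By Rouch\'e's theorem, $R+H$ has $d$ zeros in $|u|<2\kappa$ for large $n$. None of them is $0$, because $H(0)=0\ne R(0)$. For $0<|u|<2\kappa=1/(8r_n)$ we have
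$$
|J(u)|\ge\frac{a(1-|u|)^2}{4|u|}-1\ge3r_n-1>r_n .
$$
By \eqref{eq:Qn}, $Q_n$ has at least $d$ zeros in $|z|>r_n$.

The implication (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Taking the monic Chebyshev polynomial in \eqref{eq:ext}, we get $\|Q_n\|_\mu=O(n^22^{-n})$. Since $\mu_1'>0$ a.e., the Erd\H{o}s--Tur\'an criterion \cite[Theorems~4.1.1 and 3.2.3]{ST} gives
$$
\max_{[-1,1]}|p|\le e^{o(n)}\|p\|_{L^2(\mu_1)}\qquad\text{uniformly for }p\in\mathbb P_n .
$$
So $|Q_n'|\le e^{o(n)}2^{-n}$ on $[-1,1]$. For $n\ge1$ the polynomial $Q_n$ is real and $\int Q_n\,d\mu_0=0$, so it vanishes somewhere on $[-1,1]$. Hence $|Q_n|\le e^{o(n)}2^{-n}$ on $[-1,1]$ as well.

The polynomial $u^nQ_n\big((u+u^{-1})/2\big)$ takes the value $2^{-n}$ at $0$. Jensen's formula therefore yields
$$
\sum_{\zeta\in\Omega,\ Q_n(\zeta)=0}\log|\Phi(\zeta)|=o(n).
$$
All terms are positive, and $|\Phi(\zeta)|\ge|\zeta|$. Thus $d_n\log r_n=o(n)$ along the degrees in (c). \qed

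\end{document}
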